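\documentclass[prd,aps,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Exact conservation law, inflation and structure growth in holographic dark energy with the Hubble cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the Hubble horizon as IR cutoff, the entropy of the anti-de Sitter black hole gives the dark energy density $3b^{2}(H^{2}+\Lambda)/\kappa^{2}$. The inflationary predictions of this model have been obtained without its perturbations. In this paper, we impose the holographic relation locally on a conserved perfect fluid and show that it determines these perturbations, for a general horizon entropy. We find an exact nonlinear conservation law. It implies that the fluid has no sound mode and that inflation drives it to a cuscuton. Then, we calculate the scalar spectrum at next-to-leading order, including a logarithm generated outside the horizon. The anti-de Sitter model does not rescue chaotic inflation, but a R\'enyi extension rescues even the linear and quadratic potentials, with $(n_{s},r)\simeq(0.974,0.007)$ and $(0.965,0.015)$, instantaneous reheating and a standard late universe. Finally, we show that the anti-de Sitter model differs from $\Lambda$CDM for every $0<b^{2}<1$. It shifts the acoustic phase by $\pi b^{2}[1-(3+2\sqrt{2})e^{-2\sqrt{2}}]/\sqrt{2}+O(b^{4})$ and suppresses the growth of structure on every scale, with a matter-era transfer function that we obtain exactly.
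\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the flatness and homogeneity of the universe~\cite{Guth,Linde82} and supplies the seeds of its structure~\cite{Mukhanov}. Its models are tested through the scalar spectral index $n_{s}$ and the tensor-to-scalar ratio $r$. Cosmic Microwave Background (CMB) data give $n_{s}=0.9682\pm0.0032$ and $r<0.034$, and with DESI these become $n_{s}=0.9728\pm0.0029$ and $r<0.035$~\cite{Balkenhol}. In general relativity, the chaotic potentials $V_{0}\phi^{n}$~\cite{Linde83} with $n\geq1$ are therefore excluded. Reheating provides a further test, since it fixes the number of e-folds at which the predictions must be evaluated~\cite{Dai,Cook}.

Holographic dark energy (HDE) relates the late-time acceleration to a horizon entropy and an IR cutoff~\cite{Cohen,Hsu,Li}, and it has also been applied to inflation~\cite{Nojiri}. The entropy of the anti-de Sitter black hole gives an HDE that accelerates the universe with the Hubble cutoff~\cite{Nakarachinda}. Huang \textit{et al.}~\cite{Huang25} studied this model, called NHDEH, from inflation to the present. They reported that the data favor $n=1/3$ with $b^{2}=0.50$ and $n=1/2$ with $b^{2}=0.65$, and that for small $b^{2}$ the model is indistinguishable from $\Lambda$CDM. The same two exponents were later found for the R\'enyi entropy~\cite{Huang26}. Both works neglect the HDE perturbations and take their spectra from Ref.~\cite{Chen}. Stability is usually judged from the sign of $v_{s}^{2}=\dot{p}_{de}/\dot{\rho}_{de}$~\cite{Myung,Huang25}. Other authors have perturbed the Hubble rate linearly in the total matter frame~\cite{Landim}, or have chosen an action that reproduces a holographically motivated background~\cite{DeFelice}.

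A separate line of work concerns the cuscuton, a scalar field without a propagating mode~\cite{Cuscuton}. Its level surfaces have constant mean curvature~\cite{Afshordi09}, and its action is equivalent to that of an aether depending only on its expansion~\cite{Bhattacharyya}. Afshordi \textit{et al.}~\cite{Afshordi07} showed that a quadratic cuscuton has the $\Lambda$CDM background, and they obtained its linear equations and its subhorizon growth exponent. The primordial spectra are known at leading order~\cite{Boruah,Ito,Bartolo}, where a quadratic cuscuton lowers $r$ without changing $n_{s}$~\cite{Ito,Channuie}. Bartolo \textit{et al.}~\cite{Bartolo} noted that their matching procedure leaves a logarithmically enhanced correction undetermined. All of these studies start from an action.

It is thus natural to ask whether the holographic relation itself fixes the perturbations, whether an HDE can rescue chaotic inflation without spoiling the late universe, and which observables separate NHDEH from $\Lambda$CDM. This paper answers these three questions. In Section II, we derive a conservation law that leads to the cuscuton without assuming an action or an irrotational flow. In Section III, we determine the missing correction to the spectrum and apply it to chaotic inflation. Section IV treats reheating. In Section V, we establish linear stability and obtain the acoustic phase shift and the transfer function. Section VI contains our conclusions.

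\section{Holographic fluid}

With the Hubble cutoff, the choice of entropy amounts to the choice of a function $\rho_{de}=F(3H)$. For NHDEH it is~\cite{Nakarachinda}
\beq
\rho_{de}=\frac{3b^{2}}{\kappa^{2}}(H^{2}+\Lambda),\label{nhdeh}
\eeq
and we set $\kappa^{2}=8\pi G=1$ from now on. We write $w=\rho+p$ for each component, and the subscript $m$ covers all matter other than HDE, including the inflaton. In a flat universe,
\beq
3H^{2}=\rho_{m}+\rho_{de},\qquad w_{m}=-2s\dot{H},\qquad s\equiv1-\frac{d\rho_{de}}{d(3H^{2})}.\label{bg}
\eeq
We allow any smooth $F$ with $0<s<1$. For NHDEH, $s=1-b^{2}$.

An inhomogeneous universe requires a local definition of $H$. A fluid that interacts only through gravity has one natural choice, its own expansion $\theta=\nabla_{\mu}u^{\mu}$. We therefore define the model by
\beq
T^{de}_{\mu\nu}=w_{de}u_{\mu}u_{\nu}+p_{de}g_{\mu\nu},\qquad \nabla^{\mu}T^{de}_{\mu\nu}=0,\qquad \rho_{de}=F(\theta),\label{model}
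\eeq
with $\theta>0$. No equation of state or sound speed is imposed. Other frames for $\theta$ are considered in Section~\ref{sec:frame}.

\subsection{Conservation law}

In this subsection the metric is arbitrary, a dot denotes $u^{\mu}\nabla_{\mu}$, and $D_{\mu}=(\delta_{\mu}^{\nu}+u_{\mu}u^{\nu})\nabla_{\nu}$. The conservation equations are
\beq
\dot{\rho}_{de}+\theta w_{de}=0,\qquad w_{de}\dot{u}_{\mu}+D_{\mu}p_{de}=0.\label{cons}
\eeq
We introduce
\beq
\chi=\int^{\theta}\frac{F_{,\theta}}{\theta}\,d\theta,\qquad q_{\mu}=D_{\mu}\chi=\nabla_{\mu}\chi+\dot{\chi}u_{\mu}.
\eeq
Then $D_{\mu}\rho_{de}=\theta q_{\mu}$, and the first of Eqs.~(\ref{cons}) reads $w_{de}=-\dot{\chi}$. The Lie derivative $\mathcal{L}_{u}$ commutes with the gradient of a scalar, and $\mathcal{L}_{u}u_{\mu}=\dot{u}_{\mu}$. Hence
\beq
\mathcal{L}_{u}q_{\mu}=D_{\mu}\dot{\chi}+\dot{\chi}\dot{u}_{\mu}
=-\theta q_{\mu}-\big(D_{\mu}p_{de}+w_{de}\dot{u}_{\mu}\big).
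\eeq
The second of Eqs.~(\ref{cons}) is therefore equivalent to
\beq
\mathcal{L}_{u}q_{\mu}+\theta q_{\mu}=0.\label{law}
\eeq
This is the Ellis--Bruni equation for the density gradient~\cite{Ellis}. For an ordinary fluid that equation involves the independent gradient $D_{\mu}\theta$, but here it closes and can be integrated. Defining the local scale factor $\ell$ by $\dot{\ell}/\ell=\theta/3$ and using coordinates comoving with the fluid, we obtain
\beq
\ell^{3}q_{i}=\text{constant along each flow line}.\label{frozen}
\eeq
This holds for every smooth solution, whatever its shear, vorticity and matter content. Density gradients of HDE remain attached to the flow lines and cannot propagate.

Contracting Eq.~(\ref{law}) with $q^{\mu}$ gives
\beq
u^{\mu}\nabla_{\mu}\ln|q|=-\theta-e^{\mu}e^{\nu}\nabla_{\mu}u_{\nu},\qquad e^{\mu}=q^{\mu}/|q|.
\eeq
If the flow contracts in no direction, $|q|$ falls at least as fast as $\ell^{-3}$. For isotropic expansion it falls as $\ell^{-4}$. Since
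\beq
w_{de}u_{\mu}=\nabla_{\mu}\chi-q_{\mu},
\eeq
the tilt of the flow relative to the surfaces of constant $\theta$ is $|q|/w_{de}$. During slow-roll inflation $w_{de}$ varies slowly, so $N$ e-folds reduce the tilt by about $e^{-4N}$. Moreover, if $q_{\mu}$ vanishes initially, it vanishes at all later times.

For $q_{\mu}=0$ and $w_{de}>0$, we have $w_{de}=\sqrt{-(\nabla\chi)^{2}}$. Equation~(\ref{model}) then gives the stress tensor of the cuscuton Lagrangian
\beq
L=\sqrt{-(\nabla\chi)^{2}}-U(\chi),\qquad U(\chi(\theta))=F(\theta),\label{cusc}
\eeq
whose field equation $\theta=U_{,\chi}$ holds by the definition of $\chi$. Thus, inflation drives every HDE of the form~(\ref{model}) to a cuscuton whose potential is fixed by the entropy.

For NHDEH, $\chi=2b^{2}\theta/3$ and $U=3\chi^{2}/(4b^{2})+3b^{2}\Lambda$. The parameter $b^{2}$ is then the energy fraction $\Omega_{Q}$ of Ref.~\cite{Afshordi07}, and the limit obtained there from CMB and large-scale structure data becomes
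\beq
b^{2}<0.016\quad(95\%\ \text{C.L.}).\label{bound}
\eeq
A recent fit gives $0.9920\pm0.0025$ for the ratio of the cosmological to the Newtonian gravitational constant~\cite{Wen}, which here equals $1/(1-b^{2})$. Treating that result as Gaussian and imposing $b^{2}\geq0$ suggests $b^{2}\lesssim2\times10^{-3}$. This translation is only indicative, and we use Eq.~(\ref{bound}) below.

\subsection{Linear perturbations}

For matter without anisotropic stress, we take
\beq
ds^{2}=-(1+2\Phi)dt^{2}+a^{2}(1-2\Phi)d\mathbf{x}^{2}
\eeq
and write $K=k^{2}/a^{2}$. A component $I$ has the velocity $u_{i}=\partial_{i}v_{I}$. Its comoving density and expansion perturbations are
\beq
X_{I}=\delta\rho_{I}-3Hw_{I}v_{I},\qquad Z_{I}=-3(\dot{\Phi}+H\Phi)-(K-3\dot{H})v_{I}.\label{XZ}
\eeq
The Einstein and conservation equations read
\begin{gather}
2K\Phi=-\sum_{I}X_{I},\qquad 2(\dot{\Phi}+H\Phi)=-\sum_{I}w_{I}v_{I},\label{einstein}\\
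\dot{X}_{I}+3HX_{I}=-w_{I}Z_{I},\qquad w_{I}(\dot{v}_{I}+\Phi)=-(\delta p_{I}+\dot{p}_{I}v_{I}).\label{lincons}
\end{gather}
For ordinary matter $\delta p_{I}+\dot{p}_{I}v_{I}=c_{I}^{2}X_{I}$, with $c_{I}^{2}=1$, $1/3$ and $0$ for the inflaton, radiation and dust. For HDE, Eq.~(\ref{model}) gives $X_{de}=F_{,\theta}Z_{de}$. Using $w_{de}=-F_{,\theta}\dot{H}/H$, we find
\beq
X_{de}=\frac{3Hq_{k}}{a^{3}},\qquad v_{de}=\frac{3w_{m}v_{m}-2Z_{de}}{2K+3w_{m}},\label{Xde}
\eeq
where $q_{k}$ is the constant of Eq.~(\ref{frozen}). The Euler equation of HDE only determines $\delta p_{de}$.

We assume that inflation lasts long enough to dilute $q_{k}$, as it does any other initial inhomogeneity. With $q_{k}=0$ and one matter component of velocity potential $v$, the equations reduce to
\beq
\dot{\Phi}+H\Phi=-\frac{1}{2}w_{m}\G v,\qquad
\dot{v}=-\Big(1-\frac{2c^{2}K}{w_{m}}\Big)\Phi,\qquad
\G=\frac{2K+3w_{m}/s}{2K+3w_{m}}.\label{master}
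\eeq
This is a first-order form of the cuscuton equations~\cite{Afshordi07,Boruah}, and it contains no parameter beyond those of the background.

\section{Inflation}

\subsection{Holographic inflation}

Without other matter, the Friedmann constraint is $3H^{2}=F(3H)$. Since $s>0$, it has at most one positive root, which for NHDEH is $H^{2}=b^{2}\Lambda/(1-b^{2})$. The flat solution is exactly de Sitter and never ends. The line $n_{s}=7-3r/8$ of Ref.~\cite{Huang25} appears only when this constraint is not imposed. The failure of holographic inflation found there therefore extends to every entropy considered here.

\subsection{Slow-roll inflation}

We now add a canonical inflaton and define
\beq
\epsilon=-\frac{\dot{H}}{H^{2}},\quad \alpha=\frac{\dot{\phi}^{2}}{2H^{2}}=s\epsilon,\quad \sigma=\epsilon-\alpha,\quad \eta=\frac{\alpha'}{\alpha},\quad x=\frac{k}{aH},
\eeq
where a prime denotes $d/d\ln a$. We use the comoving curvature perturbation $\R=\Phi-Hv$, together with
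\beq
\Pi=-\frac{X_{m}}{w_{m}}=\frac{x^{2}\Phi}{\alpha},\qquad \beta=\frac{\sigma x^{2}}{x^{2}+3\alpha}.
\eeq
These satisfy $\alpha\G=\epsilon-\beta$, $x^{2}\G=x^{2}+3\beta$ and $3\beta\Phi=(\sigma-\beta)\Pi$. Without any approximation, Eqs.~(\ref{master}) become
\begin{align}
\R'&=-\Pi-\beta\R+\tfrac{1}{3}(\sigma-\beta)\Pi,\nonumber\\
\Pi'&=-(3-\epsilon+\eta)\Pi+x^{2}\R+\beta(\Pi+3\R).\label{sys}
\end{align}
Because $0<\beta<\sigma$, the coefficients of the holographic terms are small for all $x$. They can be treated perturbatively with no matching between regimes.

Dropping these terms on the same background leaves the Mukhanov--Sasaki equation, which we call the reference equation. Its vacuum solution $\R_{0}$ has the spectrum~\cite{Stewart}
\beq
\mathcal{P}_{0}=\frac{H^{2}}{8\pi^{2}\alpha}\big[1-2(C+1)\epsilon-C\eta\big],\qquad C=\gamma_{E}+\ln2-2\simeq-0.730,
\eeq
evaluated at $k=aH$. The matrix of the holographic terms in Eqs.~(\ref{sys}) is traceless, and for $x\gg1$ it changes the oscillating solution only at relative order $\sigma/x$. Hence $\R$ and $\R_{0}$ obey the same Bunch--Davies condition.

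We choose a time $t_{f}$ during inflation at which $x^{2}\ll\alpha$, so that $\R$ has frozen. Let $\mu\propto a^{3}H\alpha$, and let $(\R_{d},\Pi_{d})$ solve the reference equation with $\R_{d}=0$ and $\mu\Pi_{d}=1$ at $t_{f}$. The quantity $J=\mu(\R_{d}\Pi-\Pi_{d}\R)$ equals $-\R(t_{f})$ at $t_{f}$ and tends to $-\R_{0}(t_{f})$ in the past. Differentiating $J$ with Eqs.~(\ref{sys}) and integrating gives
\beq
\R(t_{f})-\R_{0}(t_{f})=-\int d\ln a\;\mu\Big[\beta\big(3\R_{d}\R+\R_{d}\Pi+\Pi_{d}\R\big)-\frac{\sigma-\beta}{3}\Pi_{d}\Pi\Big].\label{wronsk}
\eeq

At first order we may hold $\sigma$ and $\alpha$ constant and insert the de Sitter solutions. With $\R_{0}(t_{f})=1$, these are
\begin{gather}
\mu=x^{-3},\qquad \R=(1-ix)e^{ix},\qquad \Pi=x^{2}e^{ix},\nonumber\\
\R_{d}=\sin x-x\cos x,\qquad \Pi_{d}=x^{2}\sin x.
\end{gather}
The last term of Eq.~(\ref{wronsk}) is $O(\alpha\sigma\ln\alpha)$ and can be dropped. The real part of the remainder is
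\beq
\ln\Big|\frac{\R}{\R_{0}}\Big|=-\sigma\int_{0}^{\infty}\frac{x^{2}}{x^{2}+3\alpha}\,\frac{3f+xf_{,x}}{x^{4}}\,dx,\qquad
f=\frac{1-x^{2}}{2}\sin2x-x\cos2x,\label{int}
\eeq
where $f=\R_{d}\,\mathrm{Re}\,\R$. The second factor of the integrand behaves as $2/x$ at small $x$. The first factor can therefore be replaced by a lower limit $x=\sqrt{3\alpha}$, with an error $O(\alpha\ln\alpha)$ in the integral. The second factor is the derivative of
\beq
2\,\mathrm{Ci}(2x)-\frac{(1+3x^{2})\sin2x}{2x^{3}}+\frac{\cos2x}{x^{2}},
\eeq
which vanishes at infinity and approaches $2\gamma_{E}+2\ln(2x)-13/3$ at small $x$. The integral is thus $1/3-2C-\ln(3\alpha)$, and we obtain
\beq
\mathcal{P}_{\R}=\frac{H^{2}}{8\pi^{2}\alpha}\Big\{1-2(C+1)\epsilon-C\eta+2\sigma\Big[\ln(3\alpha)+2C-\frac{1}{3}\Big]\Big\}.\label{PR}
\eeq
The omitted terms are quadratic in the slow-roll parameters, with at most two powers of $\ln\alpha$. The logarithm arises because $\R$ keeps decreasing as $x^{2\sigma}$ after horizon exit, until $x^{2}\simeq3\alpha$. As a check, for $x^{2}\gg\alpha$ Eqs.~(\ref{sys}) give $\R''+(3-\epsilon+\eta)\R'+(x^{2}+6\sigma)\R=0$, in agreement with Ref.~\cite{Bartolo}. Equation~(\ref{PR}) fixes the correction left open there, for an arbitrary cuscuton potential.

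A perfect fluid does not alter the tensor equation, so $\mathcal{P}_{t}=2H^{2}[1-2(C+1)\epsilon]/\pi^{2}$. It follows that
\beq
r=16s\epsilon\Big\{1+C\eta-2\sigma\Big[\ln(3\alpha)+2C-\frac{1}{3}\Big]\Big\},\qquad n_{s}\simeq1-2\epsilon-\eta,\qquad n_{t}\simeq-2\epsilon.\label{obs}
\eeq
In our notation, Refs.~\cite{Huang25,Huang26} use $r=16\epsilon$ and $n_{s}=1-2\epsilon-\eta-4\sigma$. Including the HDE perturbations therefore changes both observables at leading order.

\subsection{Chaotic potential}

We first apply these results to NHDEH with $V=V_{0}\phi^{n}$. The late universe requires $b^{2}\Lambda/(1-b^{2})\leq H_{0}^{2}$. Hence $\Lambda$ is negligible during inflation, and the choice $V_{0}=\Lambda$ of Ref.~\cite{Huang25} is incompatible with the observed scalar amplitude. The substitution $\phi=\sqrt{s}\,\tilde{\phi}$ turns the background equations into those of general relativity with the potential $s^{n/2-1}V_{0}\tilde{\phi}^{n}$. At $N$ e-folds before the end of inflation, $\epsilon=n/(4N+n)$ and $\eta=4\epsilon/n$, so at leading order
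\beq
n_{s}=1-\frac{2(n+2)}{4N+n},\qquad r=(1-b^{2})\frac{8n}{n+2}(1-n_{s}),\label{mono}
\eeq
as for the quadratic cuscuton~\cite{Channuie}. By Eq.~(\ref{bound}), $r$ is lowered by less than $2\%$. Thus, for any reheating history, NHDEH leaves the status of chaotic inflation essentially as it is in general relativity.

To see what another entropy must achieve, we use $\alpha\simeq V_{,\phi}^{2}/(18H^{4})$, which gives $\eta=4\epsilon-2V_{,\phi\phi}/(3H^{2})$ for any $F$. At leading order, every convex potential then obeys
\beq
r\geq\frac{8}{3}\,s\,(1-n_{s}),
\eeq
with equality for the linear potential. For $r<0.035$ and $n_{s}<0.9786$, the upper $2\sigma$ limit with DESI, this requires $s<0.62$ at horizon exit. Since $s$ must be close to unity by recombination, it has to depend on $H$.

The R\'enyi HDE~\cite{Moradpour} with a positive entropy parameter has this property. Using it for the $H^{2}$ term of Eq.~(\ref{nhdeh}) and keeping the constant term, we have
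\beq
\rho_{de}=3b^{2}\Big(\frac{H^{4}}{H^{2}+H_{R}^{2}}+\Lambda\Big),\qquad
s=1-b^{2}+\frac{b^{2}H_{R}^{4}}{(H^{2}+H_{R}^{2})^{2}},\label{renyi}
\eeq
where $H_{R}$ is set by the R\'enyi parameter. Here $0<s<1$ for all $H>0$, so $H$ is a smooth increasing function of $\rho_{m}$ and the transition at $H_{R}$ is regular. We take $H_{R}$ far below the Hubble rate at the end of inflation and far above that at nucleosynthesis. Inflation then proceeds as in NHDEH. At late times $1-s\simeq2b^{2}H^{2}/H_{R}^{2}$ is negligible, so the universe is described by $\Lambda$CDM and Eq.~(\ref{bound}) does not apply.

The transition does not change the spectrum on CMB scales. For adiabatic perturbations, energy conservation keeps the uniform-density curvature of matter constant outside the horizon~\cite{Wands}. By Eqs.~(\ref{XZ}) and~(\ref{einstein}), this curvature is $-\R-2K\Phi/(3w_{m})$, which equals $-\R$ for $K\ll w_{m}$. In the model~(\ref{renyi}), Eqs.~(\ref{obs}) and~(\ref{mono}) can therefore be used with $b^{2}$ of order unity.

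\section{Reheating}

The value of $N$ in the preceding formulas is fixed by reheating. We describe this phase by its duration $N_{reh}$ and its mean equation of state parameter $\omega_{reh}$~\cite{Dai,Cook}. Since matter is separately conserved, the relations
\beq
\frac{\pi^{2}}{30}g_{reh}T_{reh}^{4}=\rho_{e}\,e^{-3(1+\omega_{reh})N_{reh}},\qquad
\frac{a_{reh}}{a_{0}}=\Big(\frac{43}{11g_{reh}}\Big)^{1/3}\frac{T_{0}}{T_{reh}}
\eeq
hold for any $F$. Here $\rho_{e}$ is the inflaton density at the end of inflation and $g_{reh}$ counts the relativistic species. For the pivot scale $k_{*}=a_{*}H_{*}$, they give
\beq
\frac{1-3\omega_{reh}}{4}N_{reh}=-N_{*}-\ln\frac{k_{*}}{a_{0}T_{0}}-\frac{1}{4}\ln\frac{30}{\pi^{2}g_{reh}}-\frac{1}{3}\ln\frac{11g_{reh}}{43}+\frac{1}{4}\ln\frac{H_{*}^{4}}{\rho_{e}}.
\eeq
At leading order, with $\rho_{e}\simeq3V_{e}/2$ and $V_{e}/V_{*}\simeq\epsilon_{*}^{n/2}$, both models~(\ref{nhdeh}) and~(\ref{renyi}) have
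\beq
H_{*}^{2}=8\pi^{2}A_{s}(1-b^{2})\epsilon_{*},\qquad \rho_{e}=36\pi^{2}A_{s}(1-b^{2})^{2}\epsilon_{*}^{1+n/2}.
\eeq
The parameter $b$ cancels in $H_{*}^{4}/\rho_{e}$. For $A_{s}=2.1\times10^{-9}$, $k_{*}/a_{0}=0.05\,\mathrm{Mpc}^{-1}$, $T_{0}=2.7255\,\mathrm{K}$ and $g_{reh}=100$, we find
\begin{align}
N_{reh}&=\frac{4}{1-3\omega_{reh}}\Big(57.4-N_{*}+\frac{2-n}{8}\ln\epsilon_{*}\Big),\label{Nreh}\\
T_{reh}&=3.0\times10^{16}\,\mathrm{GeV}\;\sqrt{1-b^{2}}\;\epsilon_{*}^{(n+2)/8}\,e^{-3(1+\omega_{reh})N_{reh}/4}.
\end{align}
Thus, at fixed $n_{s}$ and $\omega_{reh}$, the duration of reheating is independent of $b$, while the temperature scales as $\sqrt{1-b^{2}}$.

\begin{table}[h]
\caption{\label{tab}Predictions for instantaneous reheating, from Eqs.~(\ref{obs}), (\ref{mono}) and~(\ref{Nreh}).}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $N_{*}$ & $n_{s}$ & $r$ for NHDEH, $b^{2}\to0$ & $r$ for Eq.~(\ref{renyi}), $b^{2}=0.9$\\
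\hline
$1/3$ & $56.0$ & $0.979$ & $0.023$ & $0.0024$\\
$1/2$ & $56.2$ & $0.978$ & $0.035$ & $0.0036$\\
$1$ & $56.7$ & $0.974$ & $0.069$ & $0.0074$\\
$2$ & $57.4$ & $0.965$ & $0.14$ & $0.015$\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} lists the predictions for $N_{reh}=0$. In the model~(\ref{renyi}), all four potentials satisfy the limit on $r$. The linear potential lies within $2\sigma$ of both measurements of $n_{s}$. The quadratic potential lies within $1\sigma$ of the CMB value and about $2.6\sigma$ below the value with DESI. For this potential the new term in Eq.~(\ref{obs}) raises $r$ by $12\%$, about ten times the size of the usual slow-roll correction. With $\omega_{reh}=0$, the lower $2\sigma$ CMB limit on $n_{s}$ requires $N_{reh}\lesssim22$ and $T_{reh}\gtrsim6\times10^{7}\,\mathrm{GeV}$.

\section{Evolution of the universe}

We now turn from reheating to the hot big bang. For NHDEH, Eq.~(\ref{bg}) gives
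\beq
H^{2}=\frac{\rho_{m}}{3(1-b^{2})}+\frac{b^{2}\Lambda}{1-b^{2}}.
\eeq
This is a $\Lambda$CDM history with rescaled densities~\cite{Afshordi07}, which explains the coincidence of the statefinder curves in Ref.~\cite{Huang25}. No diagnostic built from $a(t)$ alone can separate the two models, so we examine their perturbations.

\subsection{Stability}

In this subsection $F$ is general and $q_{k}$ is arbitrary. For radiation ($I=\gamma$) and dust ($I=c$), we define $d_{I}=\delta\rho_{I}/w_{I}-3\Phi$. Equations~(\ref{XZ})--(\ref{Xde}) give
\begin{gather}
\dot{d}_{I}=Kv_{I},\qquad \dot{v}_{I}=c_{I}^{2}(3Hv_{I}-d_{I})-(1+3c_{I}^{2})\Phi,\\
(2K+3w_{m})\Phi=-\sum_{I=\gamma,c}w_{I}(d_{I}-3Hv_{I})-\frac{3Hq_{k}}{a^{3}}.\label{poisson}
\end{gather}
For real mode amplitudes, we consider
\beq
E=d_{\gamma}^{2}+(3K+H^{2})v_{\gamma}^{2}+d_{c}^{2}+(H+K/H)^{2}v_{c}^{2}+q_{k}^{2}.
\eeq
On a compact time interval, Eq.~(\ref{poisson}) bounds $(H+K/H)|\Phi|$ by a constant times $\sqrt{E}$, uniformly in $k$. In $\dot{E}$, the two terms proportional to $Kd_{\gamma}v_{\gamma}$ cancel. Since $2\sqrt{K}\leq H+K/H$, every other term is bounded by a constant times $E$. Therefore $\dot{E}\leq ME$ with $M$ independent of $k$. Vector modes decay according to Eq.~(\ref{frozen}), and tensor modes are standard.

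Thus, these models have no gradient instability, whatever the sign of $v_{s}^{2}=\dot{p}_{de}/\dot{\rho}_{de}$. That quantity does not enter the equations and is not a stability criterion for the fluid~(\ref{model}).

\subsection{Acoustic oscillations}

We return to NHDEH with $q_{k}=0$. In the radiation era, $a^{2}w_{m}=4s/\tau^{2}$, where $\tau$ is conformal time. With $z=k\tau/\sqrt{3}$, $P=a\Phi$ and $Q=-skv/\sqrt{3}$, Eqs.~(\ref{master}) become
\beq
\frac{dP}{dz}=\frac{2(z^{2}+2)}{z^{2}(z^{2}+2s)}\,Q,\qquad \frac{dQ}{dz}=-\Big(\frac{z^{2}}{2}-s\Big)P.\label{rad}
\eeq
The adiabatic solution has $P\propto z$ and $Q\propto z^{2}$ at small $z$. At large $z$, the pair $(zP,\,P+2Q/z)$ obeys the harmonic oscillator equations up to integrable terms of order $z^{-2}$. Hence
\beq
P\simeq-\frac{A}{z}\cos(z+\varphi),\qquad Q\simeq\frac{Az}{2}\sin(z+\varphi),
\eeq
and the radiation density contrast oscillates as $\cos(z+\varphi)$. For $b=0$, the solution is the spherical Bessel function $P=j_{1}(z)$, with $Q=z^{2}j_{1,z}/2$, $A=1$ and $\varphi=0$.

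Let $\partial$ denote the derivative with respect to $b^{2}$. The combination $Q\,\partial P-P\,\partial Q$ vanishes at $z=0$ and tends to $A^{2}\partial\varphi/2$ at infinity. Calculating its $z$ derivative from Eqs.~(\ref{rad}), we obtain
\beq
\frac{d\varphi}{db^{2}}=\frac{2}{A^{2}}\int_{0}^{\infty}\Big[P^{2}+\frac{4(z^{2}+2)}{z^{2}(z^{2}+2s)^{2}}\,Q^{2}\Big]dz>0.\label{dphi}
\eeq
The phase shift therefore increases strictly over the whole range $0\leq b^{2}<1$.

At $b=0$, the integrand is $j_{1}^{2}+j_{1,z}^{2}-2j_{1,z}^{2}/(z^{2}+2)$. The first two terms integrate to $\pi/6+\pi/10=4\pi/15$. For the third, the representation $j_{1,z}=\frac{1}{2}\int_{-1}^{1}u^{2}e^{iuz}du$ gives
\begin{align}
\int_{0}^{\infty}\frac{2j_{1,z}^{2}}{z^{2}+2}\,dz
&=\frac{\pi}{4\sqrt{2}}\int_{-1}^{1}\!\int_{-1}^{1}u_{1}^{2}u_{2}^{2}\,e^{-\sqrt{2}|u_{1}-u_{2}|}\,du_{1}du_{2}\nonumber\\
&=\frac{4\pi}{15}-\frac{\pi}{2\sqrt{2}}\Big[1-(3+2\sqrt{2})e^{-2\sqrt{2}}\Big].
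\end{align}
Substituting into Eq.~(\ref{dphi}), we find
\beq
\varphi=\frac{\pi b^{2}}{\sqrt{2}}\Big[1-(3+2\sqrt{2})e^{-2\sqrt{2}}\Big]+O(b^{4})\simeq0.464\,\pi b^{2}.\label{phase}
\eeq
In this era NHDEH redshifts like radiation and has the energy fraction $b^{2}$. An ordinary radiation fluid with that fraction would produce no shift, and free-streaming neutrinos would produce $0.191\,\pi b^{2}$~\cite{Bashinsky}. The holographic shift is $2.4$ times the latter, so the acoustic phase separates NHDEH from both kinds of dark radiation with the same expansion rate.

\subsection{Growth of structure}

For dust and NHDEH, with radiation neglected and $\Lambda$ retained, Eqs.~(\ref{master}) give
\beq
\frac{d^{2}v}{d\tau^{2}}=a^{2}|\dot{H}|\,\Gamma v,\qquad a\Phi=-\frac{dv}{d\tau},\qquad
\Gamma=1-\frac{b^{2}K}{K+3(1-b^{2})|\dot{H}|}.\label{growth}
\eeq
The $\Lambda$CDM model with the same $a(t)$ has $\Gamma=1$. For $k>0$ and $0<b^{2}<1$, $\Gamma$ is positive and decreases strictly with both $k$ and $b^{2}$.

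Consider two growing solutions with $\Gamma_{1}>\Gamma_{2}$ and the same primordial amplitude, so that $v_{1}\simeq v_{2}\propto\tau^{3}$ as $\tau\to0$. Taking them positive, Eq.~(\ref{growth}) keeps $v_{i}$ and $v_{i,\tau}$ positive, and
\beq
v_{1,\tau}v_{2}-v_{2,\tau}v_{1}=\int_{0}^{\tau}a^{2}|\dot{H}|(\Gamma_{1}-\Gamma_{2})v_{1}v_{2}\,d\tau>0.
\eeq
The ratio $v_{2}/v_{1}$ therefore decreases from unity, and
\beq
0<\frac{\Phi_{2}}{\Phi_{1}}<\frac{v_{2}}{v_{1}}<1.
\eeq
Thus, the peculiar velocity and the gravitational potential are smaller than in $\Lambda$CDM on every scale and at every time. The suppression grows strictly with $k$ and with $b^{2}$.

In the matter era, Eq.~(\ref{growth}) can be solved exactly. There $a^{2}|\dot{H}|=6/\tau^{2}$. Setting $v=\tau^{3}T(y)$, $y=k^{2}\tau^{2}/(18s)$ and $\mathcal{D}=y\,d/dy$, we obtain the hypergeometric equation
\beq
\mathcal{D}\Big(\mathcal{D}+\frac{5}{2}\Big)T+y\Big(\mathcal{D}^{2}+\frac{5}{2}\mathcal{D}+\frac{3}{2}b^{2}\Big)T=0.
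\eeq
Its regular solution gives, for all $k$ and $b^{2}$,
\beq
\Phi=\frac{3}{5}\R_{\rm prim}\Big(1+\frac{2}{3}\mathcal{D}\Big)\,{}_{2}F_{1}\Big(\nu_{-},\nu_{+};\frac{7}{2};-y\Big),\qquad
\nu_{\pm}=\frac{5\pm\sqrt{25-24b^{2}}}{4}.\label{transfer}
\eeq
Outside the horizon, $\Phi\propto1-5b^{2}y/7+O(y^{2})$. Inside it, $\Phi\propto a^{-\nu_{-}}$, which reproduces the exponent of Ref.~\cite{Afshordi07}. Over an expansion by a factor of $10^{3}$, a subhorizon potential retains $96\%$ of its amplitude for $b^{2}=0.01$. It retains only $9\%$ and $3.5\%$ for the values $b^{2}=0.50$ and $0.65$ favored in Ref.~\cite{Huang25}.

The density contrast grows as $a^{\lambda}$ with $\lambda=1-\nu_{-}$, so that $\lambda(2\lambda+1)=3(1-b^{2})$. Combining this with Eq.~(\ref{obs}) gives, at leading order in slow roll,
\beq
r=-\frac{8}{3}\lambda(2\lambda+1)\,n_{t}.
\eeq
This relation between inflation and structure growth contains no free parameter and holds in NHDEH for every inflaton potential.

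\subsection{Choice of frame}\label{sec:frame}

Finally, we examine how the results depend on the frame used in Eq.~(\ref{model}). Let $\theta$ be the expansion of the flow with velocity potential $(1-\xi)v_{de}+\xi v_{m}$, where $0\leq\xi\leq1$. For NHDEH, the total-momentum frame of Ref.~\cite{Landim} has $\xi=1-b^{2}$. Equations~(\ref{einstein}) and~(\ref{lincons}) are unchanged, while the holographic relation becomes
\beq
X_{de}=F_{,\theta}\big[Z_{de}-\xi K(v_{m}-v_{de})\big].\label{frame}
\eeq

Inside the horizon in the matter era, $\Delta_{I}=X_{I}/w_{I}$ obeys $\dot{\Delta}_{I}\simeq Kv_{I}$. We then have
\beq
\Delta_{m}''+\frac{1}{2}\Delta_{m}'=\frac{3}{2}\big(s\Delta_{m}+b^{2}\Delta_{de}\big),\qquad
3\Delta_{de}+2(1-\xi)\Delta_{de}'=-2\xi\Delta_{m}'.
\eeq
Solutions proportional to $a^{\lambda}$ satisfy
\beq
\lambda^{2}+\frac{\lambda}{2}+\frac{3\xi b^{2}\lambda}{3+2(1-\xi)\lambda}=\frac{3}{2}(1-b^{2}).
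\eeq
For $\lambda>0$ the left side increases with both $\lambda$ and $\xi$. There is thus one positive root, $\lambda=1-3b^{2}/(5-2\xi)+O(b^{4})$, and it decreases with $\xi$. The roots have a negative sum, so no complex pair can grow. Our choice $\xi=0$ therefore gives the smallest departure of the growth exponent from $\Lambda$CDM.

During inflation, we define $S=\sigma H(v_{m}-v_{de})$ and $B=X_{de}/(2H^{2})$, and we keep $\Pi=-X_{m}/w_{m}$. Equations~(\ref{einstein}), (\ref{lincons}) and~(\ref{frame}) give
\begin{gather}
\R'=-\Pi+S,\qquad \Pi'=-(3-\epsilon+\eta-\sigma)\Pi+x^{2}\R+B-3S,\nonumber\\
B'+(3-\epsilon)B=-\xi x^{2}S,\qquad \big[(1-\xi)x^{2}+3\alpha\big]S=\alpha(B+\sigma\Pi)-\sigma x^{2}\R.
\end{gather}
Suppose that $\epsilon\ll1-\xi$, and let $\tilde{\sigma}=\sigma/(1-\xi)$ and $\tilde{\alpha}=\alpha/(1-\xi)$. We again discard the freely decaying part of $B$. At first order, $S=-\tilde{\sigma}x^{2}\R/(x^{2}+3\tilde{\alpha})$. For $x^{2}\gg\tilde{\alpha}$ we have $B=\xi\tilde{\sigma}\Pi$, so that $\sigma\Pi+B=\tilde{\sigma}\Pi$, and for smaller $x$ this combination is of second order. The system then leads to Eq.~(\ref{int}) with $(\sigma,\alpha)$ replaced by $(\tilde{\sigma},\tilde{\alpha})$. In these frames only the last term of Eq.~(\ref{PR}) changes, and the leading predictions for $n_{s}$ and $r$ are the same.

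\section{Conclusion}

The perturbations of HDE with the Hubble cutoff are fixed once the holographic relation is imposed locally on a conserved perfect fluid. We have shown that this fluid obeys the exact law~(\ref{law}) for a general entropy. As a result, it has no sound mode and no linear gradient instability, and inflation drives it to a cuscuton.

We then obtained the scalar spectrum at next-to-leading order, Eq.~(\ref{PR}), and the reheating parameters. For the values of $b^{2}$ allowed by the late universe, NHDEH lowers $r$ by less than $2\%$ and does not improve the fit of chaotic inflation. The R\'enyi extension~(\ref{renyi}) removes this restriction. It enlarges the viable exponents from $n=1/3$ and $1/2$ to $n=1$ and, with CMB data alone, to $n=2$.

Finally, NHDEH can be distinguished from $\Lambda$CDM although their expansion histories coincide. It shifts the acoustic phase according to Eq.~(\ref{phase}) and suppresses growth on every scale, with the exact transfer function~(\ref{transfer}).

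These results rest on the local definition~(\ref{model}). An imperfect fluid, a nonlocal cutoff or a cutoff built from curvature would define a different model, and our inflationary analysis does not cover frames with $1-\xi\lesssim\epsilon$. We have not addressed the global existence of nonlinear solutions. The observational statements use published limits, and a dedicated likelihood analysis remains to be done.

\end{document}
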